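\documentclass[preprint,12pt,numbers]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\biboptions{sort&compress}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\tN}{\widetilde N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}

\begin{document}
\begin{frontmatter}
\title{A short proof of global well-posedness and scattering for the
energy-critical Schr\"odinger equation with Marcus noise}
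\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Xu, Yang and Zhang recently proved that the defocusing quintic
Schr\"odinger equation on $\R^3$ with conservative linear Marcus noise
is globally well posed in $H^1$. We give a short proof of their theorem
under the same hypotheses, including the energy bound, the convergence
of finite-activity approximations, the exact energy balance and
scattering. For a noise of finite activity whose jumps have mean zero,
the solution is the deterministic flow interrupted by phase rotations.
Such noises become dense once auxiliary Poisson clocks are added, and
the solution map extends from them by continuity. The critical norm is
bounded on each path by the energy and the $3$-variation of the noise
term. The proof needs no local existence theory for the stochastic
equation, no truncation of the nonlinearity, no blow-up criterion and
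no stochastic integration in Banach spaces.
\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

This paper concerns a random perturbation of the defocusing quintic
nonlinear Schr\"odinger equation on $\R^3$,
\begin{equation}\label{nls}
 i\partial_tv+\Delta v=|v|^4v.
\end{equation}
The power is energy-critical, so continuing a solution requires a bound
on a scale-invariant spacetime norm as well as on the energy. Global
results for radial data are due to Bourgain \cite{Bourgain} and
Grillakis \cite{Grillakis}. The spacetime bound for all data of finite
energy is the theorem of Colliander, Keel, Staffilani, Takaoka and Tao
\cite{CKSTT}; see also \cite{KV}.

The perturbed equation is
\begin{equation}\label{snls}
 \mathrm du=i(\Delta u-|u|^4u)\dd t
   -ia(t)\sum_{j=1}^mV_j\,u(t-)\diamond\mathrm dL_j(t),
 \qquad u(0)=u_0.
\end{equation}
Here $L$ is a centered pure-jump L\'evy process in $\R^m$, the profiles
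$V=(V_1,\dots,V_m)$ are real, and $\diamond$ is the Marcus integral
\cite{Marcus}: a jump of size $z$ at time $t$ multiplies the solution
by $e^{-ia(t)z\cdot V}$. Liu, Xu, Yang and Zhang \cite{LXYZ} proved
global well-posedness of \eqref{snls} in $H^1(\R^3)$ when $V$ is bounded
and Lipschitz and $L$ has a second moment. They also proved scattering
for $a\in L^2(0,\infty)$. Our purpose is to give a simpler proof of
these results.

The proof in \cite{LXYZ} constructs a maximal local solution by
truncating the nonlinearity and restarting a contraction at stopping
times. Separately, it develops a global theory for \eqref{nls} with a
rough time-dependent potential, because the compensator acts as such a
potential between the jumps of a finite-activity approximation. The
energy bound is transferred from the approximations to the local
solution, and an analysis near a finite lifetime excludes blow-up.
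Scattering needs a second analysis of this kind near infinity. We
replace these stages by one density argument on the whole half-line.
Every solution that we construct is global from the start.

Earlier work on jump noise treats subcritical powers. Martingale
solutions are constructed in \cite{dBH,BHM}, and Brze\'zniak, Liu and
Zhu \cite{BLZ} obtain strong solutions in the mass-subcritical range.
Their stochastic Strichartz estimate, like its Gaussian predecessor
\cite{BM} and the version in \cite{LXYZ}, uses stochastic integration
in spaces of martingale type two. We use instead the scalar inequality
of L\'epingle \cite{Lepingle} and the argument behind the embedding
$V^p\subset U^q$, $p<q$, of Koch and Tataru \cite{KT}; see also
\cite{HHK}. These spaces are applied to stochastic wave equations in
\cite{CLO}.

The construction closest to ours is that of Liu and Xu \cite{LX} for
additive noise on $\mathbb T^3$, with $H^3$ profiles and bounded
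symmetric jumps. They concatenate deterministic solutions and show that
the resulting approximations are Cauchy in probability. In their
setting the compensator vanishes by symmetry. Symmetry is not assumed
here, and we dispose of the compensator by turning it into small jumps.

For Gaussian noise, the truncation method goes back to de Bouard and
Debussche \cite{dBD}. Critical equations were solved globally by
comparison with the deterministic flow in \cite{FX,OO,Zhang}, and
scattering was studied in \cite{HRZ,Zhang}. We use the same comparison
principle. In particular, Fan and Xu \cite{FX} already bound a critical
norm by counting the intervals of a random partition.

\subsection{The model and the main statements}

Let $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ be a stochastic basis
satisfying the usual conditions. It carries an
$(\mathcal F_t)$-Poisson random measure $N$ on $[0,\infty)\times Z$,
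$Z=\R^m\setminus\{0\}$, with intensity $\dd t\,\nu(\mathrm dz)$. The
compensated measure is $\tN$, and
$L(t)=\int_0^t\int_Zz\,\tN(\mathrm ds,\mathrm dz)$. The hypotheses are
those of \cite{LXYZ}.

\begin{assumption}\label{ass}
The number $Q=\int_Z|z|^2\nu(\mathrm dz)$ is finite,
$V\in W^{1,\infty}(\R^3;\R^m)$, and $a:[0,\infty)\to\R$ is a
deterministic Borel function in $L^2(0,T)$ for all $T<\infty$.
\end{assumption}

Write $S(t)=e^{it\Delta}$ and $F(f)=|f|^4f$. For $y\in\R^m$, define
two functions on $\R^3$ by
\[
 G(y)=e^{-iy\cdot V}-1,\qquad R(y)=G(y)+iy\cdot V.
\]
The mild form of \eqref{snls} is
\begin{equation}\label{mild}
 \begin{split}
 u(t)={}&S(t)u_0-i\int_0^tS(t-s)F(u(s))\dd s\\
 &+\int_0^t\!\!\int_ZS(t-s)G(a(s)z)u(s-)\,\tN(\mathrm ds,\mathrm dz)\\
 &+\int_0^t\!\!\int_ZS(t-s)R(a(s)z)u(s)\,\nu(\mathrm dz)\dd s.
 \end{split}
\end{equation}
For an interval $I$, let $Y(I)=L^{10}(I;W^{1,30/13}(\R^3))$. Let
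$\X(I)$ be the Banach space of c\`adl\`ag paths $I\to H^1(\R^3)$ with
\[
 \|u\|_{\X(I)}=\sup_{t\in I}\|u(t)\|_{H^1}+\|u\|_{Y(I)}<\infty.
\]
Given a stopping time $\sigma$, a \emph{solution on $[0,\sigma)$} is an
adapted process which, almost surely, belongs to $\X([0,t])$ and
satisfies \eqref{mild} for all $t<\sigma$. The stochastic integral is
defined in $H^1$ by localization. The solution is \emph{global} if
$\sigma=\infty$. Finally, set
\begin{gather*}
 M(f)=\|f\|_{L^2}^2,\qquad
 E(f)=\tfrac12\|\nabla f\|_{L^2}^2+\tfrac16\|f\|_{L^6}^6,\\
 b_1^2=\sum_{j=1}^m\|\nabla V_j\|_{L^\infty}^2,\qquad
 A(T)=Q\int_0^Ta(s)^2\dd s.
\end{gather*}

\begin{theorem}[\cite{LXYZ}]\label{thm:global}
Suppose that Assumption~\ref{ass} holds, and let $u_0\in H^1(\R^3)$ be
deterministic. Then \eqref{mild} has a global solution $u$ on the given
stochastic basis. Any solution on an interval $[0,\sigma)$ coincides
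with $u$ there, almost surely. With probability one, $M(u(t))=M(u_0)$
for all $t$. For every $T<\infty$,
\begin{equation}\label{main:energy}
 \E\sup_{0\le t\le T}E(u(t))
 \le5\bigl(E(u_0)+\tfrac12b_1^2M(u_0)A(T)\bigr).
\end{equation}

Let $\eps_n\downarrow0$ and $Z_n=\{|z|>\eps_n\}$, and let deterministic
data $u_{0,n}$ converge to $u_0$ in $H^1$. Let $u_n$ be the solution
starting from $u_{0,n}$, either of \eqref{mild} or of \eqref{mild} with
$Z$ replaced by $Z_n$. Then $\|u_n-u\|_{\X([0,T])}\to0$ in probability
for every $T<\infty$.
\end{theorem}

The energy increment at a jump has a linear and a quadratic part,
\[
 \Lambda(y,f)=-\int_{\R^3}\nabla(y\cdot V)\cdot
        \operatorname{Im}(\overline f\,\nabla f)\dd x,\qquad
 D(y,f)=\tfrac12\|f\,\nabla(y\cdot V)\|_{L^2}^2.
\]

\begin{proposition}[\cite{LXYZ}]\label{prop:balance}
Almost surely, the solution $u$ satisfies, for all $t\ge0$,
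\[
 \begin{split}
 E(u(t))=E(u_0)
 &+\int_0^t\!\!\int_Z\Lambda(a(s)z,u(s-))\,\tN(\mathrm ds,\mathrm dz)\\
 &+\int_0^t\!\!\int_ZD(a(s)z,u(s-))\,N(\mathrm ds,\mathrm dz).
 \end{split}
\]
On bounded time intervals, the first integral is a square-integrable
martingale and the second is nonnegative with finite expectation.
\end{proposition}

\begin{theorem}[\cite{LXYZ}]\label{thm:scattering}
If moreover $a\in L^2(0,\infty)$, then $u\in Y([0,\infty))$ almost
surely, and there is $u_+\in L^2(\Omega;H^1)$ such that
\[
 \sup_{t\ge T}\|u(t)-S(t)u_+\|_{H^1}\longrightarrow0\qquad(T\to\infty)
\]
almost surely and in $L^2(\Omega)$. The state $u_+$ has mass $M(u_0)$
almost surely, and
\begin{equation}\label{main:kinetic}
 \tfrac12\E\|\nabla u_+\|_{L^2}^2
 =E(u_0)+\E\int_0^\infty\!\!\int_ZD(a(s)z,u(s))\,\nu(\mathrm dz)\dd s.
\end{equation}
\end{theorem}

\begin{remark}
Besides the statements and the function spaces, we take from
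\cite{LXYZ} the bounds for $G$ and $R$, the splitting of the energy
increment into $\Lambda+D$, and the observation that leaving $D$
uncompensated avoids a fourth moment of $\nu$. The short computations
involved are repeated below. No result of \cite{LXYZ} is assumed.
\end{remark}

\subsection{Proof strategy and notation}

We regard the solution as a function of the jump amplitude
$h(t,z)=a(t)z$, which we allow to be any square-integrable function.
Suppose first that $h$ is supported on a set of marks of finite measure
and has mean zero in $z$. Then the compensators in \eqref{mild} cancel,
and the solution follows \eqref{nls} exactly between jumps. Existence,
conservation of mass and the energy balance are immediate.

Two pathwise estimates allow us to pass to limits of such amplitudes.
Paths with bounded critical norm depend in a Lipschitz way on their
forcing (Lemma~\ref{lem:lip}). Hence a path with bounded $H^1$ norm
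uses up a fixed amount of the $3$-variation of its forcing on each
interval where its critical norm exceeds the deterministic bound by
one. Counting these intervals bounds the critical norm on $[0,\infty)$
(Lemma~\ref{lem:count}). The inequalities of L\'epingle and Gronwall
then show that solutions converge whenever their amplitudes converge in
$L^2$.

It remains to approximate a general amplitude. After deleting the small
jumps, we are left with a mean $c(t)$. We cancel it by adding jumps of
size $-c(t)/\lambda$ at the times of an independent Poisson process of
rate $\lambda$. This changes the amplitude by only
$\lambda^{-1/2}\|c\|_{L^2}$. The zero--one law shows that the limit does
not depend on the added randomness.

We put $\mathcal N(I)=L^2(I;W^{1,6/5}(\R^3))$. For a c\`adl\`ag path
$\xi$ on $I=[s,b)$, $b\le\infty$, with values in $H^1$ or $\R$, let
\[
 \var(\xi;I)^3=\sup\sum_k\|\xi(t_k)-\xi(t_{k-1})\|^3,\qquad
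 \|\xi\|_{\V(I)}=\|\xi(s)\|+\var(\xi;I),
\]
where the supremum runs over finite increasing sequences in $I$. The
quantity $\var(\xi;I)^3$ is superadditive over disjoint intervals. We
omit $I$ when $I=[0,\infty)$, and norms over the empty interval are
zero. The letter $C$ denotes absolute constants and $C_V$ constants
depending on $V$.

\section{Deterministic and stochastic estimates}

Apart from standard facts of analysis and stochastic calculus, we quote
three results.

\smallskip\noindent
\emph{Strichartz estimates} \cite{KeelTao}. For every interval $I$ with
left endpoint $s$,
\begin{equation}\label{strichartz}
 \|S(\cdot)f\|_{Y(I)}\le C\|f\|_{H^1},\qquad
 \Bigl\|\int_s^tS(t-r)g(r)\dd r\Bigr\|_{\X(I)}\le C\|g\|_{\mathcal N(I)},
\end{equation}
and the integral is continuous in $t$ with values in $H^1$.

\smallskip\noindent
\emph{The deterministic theorem} \cite{CKSTT}. If $\|f\|_{H^1}\le K$,
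then \eqref{nls} has a mild solution $v\in C([0,\infty);H^1)$ with
$v(0)=f$ which conserves $M$ and $E$ and satisfies
\begin{equation}\label{ckstt}
 \|v\|_Y\le C_0(K).
\end{equation}
Theorem~1.1 of \cite{CKSTT} bounds the $L^{10}_{t,x}$ norm in terms of
the energy. The form \eqref{ckstt} follows by the usual persistence of
regularity \cite[Section~3]{CKSTT}: one splits time into intervals $I$
on which that norm is small and absorbs the last term of
$\|v\|_{Y(I)}\le C\sup_t\|v(t)\|_{H^1}
+C\|v\|_{L^{10}(I\times\R^3)}^4\|v\|_{Y(I)}$.

\smallskip\noindent
\emph{L\'epingle's inequality} \cite{Lepingle}; see also \cite{ZK}.
Every real c\`adl\`ag martingale $P$ satisfies
\begin{equation}\label{lepingle}
 \E\var(P)^2\le C\sup_{t\ge0}\E P(t)^2.
\end{equation}

The embedding $W^{1,30/13}\subset L^{10}$ and H\"older's inequality,
with $\frac56=\frac4{10}+\frac{13}{30}$, give
$\|f_1\cdots f_5\|_{\mathcal N(I)}\le C\prod_j\|f_j\|_{Y(I)}$. Since
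$F(u)=u^3\overline u^{\,2}$, it follows that
\begin{equation}\label{quintic}
 \|F(u)-F(v)\|_{\mathcal N(I)}
 \le C\bigl(\|u\|_{Y(I)}+\|v\|_{Y(I)}\bigr)^4\|u-v\|_{Y(I)}.
\end{equation}

The first lemma is a special case of the embedding in \cite{KT,HHK}.
We include the argument.

\begin{lemma}\label{lem:embed}
If $I=[s,b)$ and $\xi:I\to H^1$ is c\`adl\`ag, then
$\|S(\cdot)\xi(\cdot)\|_{\X(I)}\le C\|\xi\|_{\V(I)}$.
\end{lemma}

\begin{proof}
Normalize $\|\xi\|_{\V(I)}=1$, so that $\sup_I\|\xi\|_{H^1}\le1$. For
$n\ge0$, put $t_0=s$ and
$t_{k+1}=\inf\{t\in(t_k,b):\|\xi(t)-\xi(t_k)\|_{H^1}>2^{-n}\}$, as long
as this set is nonempty. By right-continuity, each increment
$\xi(t_{k+1})-\xi(t_k)$ has norm at least $2^{-n}$, so there are at most
$8^n$ of them. Let $\xi_n(t)=\xi(t_k)$, where $t_k$ is the last of these
times in $[s,t]$, and let $\xi_{-1}=0$. Then
$\sup_I\|\xi-\xi_n\|_{H^1}\le2^{-n}$. Hence $\xi_n-\xi_{n-1}$ is a step
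function with at most $3\cdot8^n$ steps and values of norm at most
$3\cdot2^{-n}$. Applying \eqref{strichartz} on each step and adding
tenth powers, we get
\[
 \|S(\cdot)(\xi_n-\xi_{n-1})\|_{Y(I)}\le C\,8^{n/10}2^{-n}=C\,2^{-7n/10}.
\]
The sum over $n\ge0$ therefore converges in $Y(I)$. It converges
uniformly in $H^1$ to $S(\cdot)\xi(\cdot)$, which proves the lemma.
\end{proof}

We say that a path $u$ is \emph{driven by $\xi$} on $I=[s,b)$ if, for
every $t\in I$, it belongs to $\X([s,t])$ and
\begin{equation}\label{driven}
 u(t)=S(t)\xi(t)-i\int_s^tS(t-r)F(u(r))\dd r.
\end{equation}
Solutions of \eqref{nls} are the paths driven by constants.

\begin{lemma}\label{lem:lip}
Let $u$ and $v$ be driven by $\xi$ and $\zeta$ on $I$, and suppose that
$\|u\|_{Y(I)}+\|v\|_{Y(I)}\le K$. Then
\[
 \|u-v\|_{\X(I)}\le C_1(K)\|\xi-\zeta\|_{\V(I)}.
\]
\end{lemma}

\begin{proof}
We may assume that $\delta=\|\xi-\zeta\|_{\V(I)}$ is finite. For
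$\gamma>0$, split $I$ into $J\le1+(K/\gamma)^{10}$ consecutive intervals
$I_j$ with $\|u\|_{Y(I_j)}^{10}+\|v\|_{Y(I_j)}^{10}\le\gamma^{10}$. Let
$y_j=\|u-v\|_{\X(I_1\cup\dots\cup I_j)}$. By Lemma~\ref{lem:embed},
\eqref{strichartz} and \eqref{quintic}, these numbers are finite and
\[
 y_j\le C\delta+C\sum_{l\le j}\|F(u)-F(v)\|_{\mathcal N(I_l)}
    \le C'\delta+C'\gamma^4\sum_{l\le j}y_l,
\]
with $C'$ absolute. Choose $\gamma$ so that $C'\gamma^4=\frac12$. Then
$y_j\le2C'\delta+\sum_{l<j}y_l$, and induction gives
$y_J\le2^JC'\delta$.
\end{proof}

In particular, the solution in \eqref{ckstt} is determined by $f$. We
write it as $v(t)=\Phi_tf$. By the lemma, $(t,f)\mapsto\Phi_tf$ is
continuous.

\begin{lemma}\label{lem:count}
If $u$ is driven by $\xi$ on $[0,\infty)$ and
$\sup_t\|u(t)\|_{H^1}\le K$, then
\[
 \|u\|_Y^{10}\le C_2(K)\bigl(1+\var(\xi)^3\bigr).
\]
\end{lemma}

\begin{proof}
Put $\beta=C_0(K)+1$, and let $I=[s,b)$ be an interval with
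$\|u\|_{Y(I)}=\beta$. On $I$, the path $u$ is driven by
$S(-s)u(s)+\xi(t)-\xi(s)$. The path $v(t)=\Phi_{t-s}u(s)$ is driven by
the constant $S(-s)u(s)$, and $\|v\|_{Y(I)}\le\beta-1$ by \eqref{ckstt}.
Lemma~\ref{lem:lip} gives
\[
 1\le\|u-v\|_{Y(I)}\le C_1(2\beta)\var(\xi;I).
\]
By superadditivity, a disjoint family of such intervals has at most
$C_1(2\beta)^3\var(\xi)^3$ members. If $\|u\|_Y^{10}>n\beta^{10}$, there
is such a family with $n$ members, because
$t\mapsto\|u\|_{Y([0,t])}^{10}$ is finite and continuous. Therefore
$\|u\|_Y^{10}\le\beta^{10}\bigl(1+C_1(2\beta)^3\var(\xi)^3\bigr)$.
\end{proof}

Since marks will be added later, we now let $N$ be a Poisson random
measure on $[0,\infty)\times U$ with intensity
$\pi=\mathrm dt\otimes\mu$, where $\mu$ is a $\sigma$-finite measure on
a standard Borel space $U$. The symbols $\int_0^t\phi\dd N$,
$\int_0^t\phi\dd\tN$ and $\int_0^t\phi\dd\pi$ denote integrals over
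$(0,t]\times U$ in the variables $(s,z)$. We write $L^p_\pi$ for
$L^p([0,\infty)\times U,\pi)$, with values in a space that is clear
from the context. The $L^p_\pi$ norm of a random integrand is taken at
a fixed sample point.

\begin{lemma}\label{lem:poisson}
Let $\phi,\phi_n\in L^2_\pi$ and $\psi,\psi_n\in L^1_\pi$, almost
surely, be predictable integrands with values in $H^1$ or $\R$.
\begin{enumerate}
\item[(i)] We have
\[
 \E\Bigl\|\int_0^\cdot\phi\dd\tN+\int_0^\cdot\psi\dd\pi\Bigr\|_\V^2
 \le C\,\E\bigl(\|\phi\|_{L^2_\pi}^2+\|\psi\|_{L^1_\pi}^2\bigr).
\]
\item[(ii)] If $\|\phi_n\|_{L^2_\pi}+\|\psi_n\|_{L^1_\pi}\to0$ in
probability, then $\int_0^t\phi_n\dd\tN$, $\int_0^t\psi_n\dd\pi$ and
$\int_0^t\psi_n\dd N$ tend to zero in probability for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume that the right side is finite. The $\V$ norm of
$\int_0^\cdot\psi\dd\pi$ is at most its total variation, hence at most
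$\|\psi\|_{L^1_\pi}$. Let $P_j$ be the coordinates of
$P=\int_0^\cdot\phi\dd\tN$ in an orthonormal basis of the underlying
real Hilbert space. The triangle inequality in $\ell^{3/2}$ gives
$\var(P)^2\le\sum_j\var(P_j)^2$. Apply \eqref{lepingle} to each $P_j$
and sum, using the It\^o isometry.

(ii) Stop when the continuous process $\int_0^t\|\phi_n\|^2\dd\pi$
reaches one. The probability that this happens tends to zero. The
stopped integral has second moment at most
$\E\min\{1,\|\phi_n\|_{L^2_\pi}^2\}$, which also tends to zero. The
integrals of $\psi_n$ are treated in the same way, with first moments
and the compensation formula.
\end{proof}

An \emph{amplitude} is a deterministic function $h\in L^2_\pi$ with
values in $\R^m$. For two amplitudes, put
\[
 d(h,k)=\|G(h)-G(k)\|_{L^2_\pi}+\|R(h)-R(k)\|_{L^1_\pi},
\]
where $G$ and $R$ take values in $W^{1,\infty}(\R^3)$. Recall that
$\|gf\|_{H^1}\le C\|g\|_{W^{1,\infty}}\|f\|_{H^1}$.

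\begin{lemma}\label{lem:maps}
For $y\in\R^m$ we have $\|G(y)\|_{W^{1,\infty}}\le C_V|y|$ and
$\|R(y)\|_{W^{1,\infty}}\le C_V|y|^2$. If $h_n\to h$ in $L^2_\pi$, then
$d(h_n,h)\to0$.
\end{lemma}

\begin{proof}
With $\theta=y\cdot V$, the bounds follow from $|G|\le|\theta|$,
$|R|\le\theta^2/2$, $\nabla G=-ie^{-i\theta}\nabla\theta$ and
$\nabla R=-iG\nabla\theta$. Since $W^{1,\infty}$ is a Banach algebra,
$G$ and $R$ are continuous maps from $\R^m$ into it. Every subsequence
of $(h_n)$ has a further subsequence that converges $\pi$-almost
everywhere and has a majorant in $L^2_\pi$. Along it, $d(h_n,h)\to0$ by
dominated convergence.
\end{proof}

\section{Stability and solutions with balanced jumps}

Let $f\in H^1$ be deterministic and let $h$ be an amplitude. A
\emph{solution with data $(f,h)$} on $[0,\sigma)$ is an adapted process
$u$ which is almost surely driven on $[0,\sigma)$ by
\begin{equation}\label{xi}
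 \xi(t)=f+\int_0^tS(-s)G(h)u(s-)\dd\tN+\int_0^tS(-s)R(h)u(s-)\dd\pi.
\end{equation}
For $(U,\mu)=(Z,\nu)$ and $f=u_0$, this is equation \eqref{mild} on any
initial time interval where $h(t,z)=a(t)z$.

\begin{proposition}\label{prop:stability}
Let $u$ and $v$ be solutions on $[0,\sigma)$ with data $(f,h)$ and
$(g,k)$. For $K\ge\|h\|_{L^2_\pi}$, let
\[
 \tau=\sigma\wedge\inf\bigl\{t<\sigma:
        \|u\|_{\X([0,t])}+\|v\|_{\X([0,t])}>K\bigr\}.
\]
Then, with a constant depending only on $K$ and $V$,
\begin{equation}\label{stability}
 \E\|u-v\|_{\X([0,\tau))}^2
 \le C_3(K)\bigl(\|f-g\|_{H^1}^2+d(h,k)^2\bigr).
\end{equation}
In particular, two solutions with the same data agree on $[0,\sigma)$.
\end{proposition}

\begin{proof}
The time $\tau$ is a stopping time, and the $\X([0,\tau))$ norms of $u$
and $v$ add up to at most $K$. Put
$w(t)=\|u-v\|_{\X([0,t\wedge\tau))}\le K$. Let
$\widehat u(s)=\mathbf1_{\{s\le\tau\}}u(s-)$, with the value zero at
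$s=\tau$ if that left limit does not exist, and define $\widehat v$ in
the same way. These processes are predictable. For almost every $s$
they satisfy $\|\widehat u(s)-\widehat v(s)\|_{H^1}\le w(s)$ and
$\|\widehat v(s)\|_{H^1}\le K$.

Fix $t$. On $[0,t\wedge\tau)$, the paths driving $u$ and $v$ differ by
$f-g+\int_0^\cdot\phi\dd\tN+\int_0^\cdot\psi\dd\pi$, where
\[
 \phi=\mathbf1_{\{s\le t\}}S(-s)
   \bigl[G(h)(\widehat u-\widehat v)+(G(h)-G(k))\widehat v\,\bigr]
\]
and $\psi$ is the same expression with $R$ in place of $G$. The function
$\alpha(s)=\int_U|h(s,z)|^2\mu(\mathrm dz)$ has integral at most $K^2$.
By Lemma~\ref{lem:maps}, and the Cauchy--Schwarz inequality in the case
of $\psi$,
\[
 \|\phi\|_{L^2_\pi}^2+\|\psi\|_{L^1_\pi}^2
 \le C_V(1+K^2)\Bigl(\int_0^tw(s)^2\alpha(s)\dd s+d(h,k)^2\Bigr).
\]
Apply Lemma~\ref{lem:lip} on $[0,t\wedge\tau)$ and then
Lemma~\ref{lem:poisson}(i). This gives
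\[
 \E w(t)^2\le C(K,V)\Bigl(\|f-g\|_{H^1}^2+d(h,k)^2
       +\int_0^t\E w(s)^2\,\alpha(s)\dd s\Bigr).
\]
Since $w$ is bounded, Gronwall's inequality applies, and letting
$t\to\infty$ proves \eqref{stability}. Uniqueness follows because
$\tau\uparrow\sigma$ as $K\to\infty$.
\end{proof}

A phase rotation leaves $|f|$ unchanged, and
$\nabla(e^{-i\theta}f)=e^{-i\theta}(\nabla f-if\nabla\theta)$. Expanding
the square with $\theta=y\cdot V$, we obtain
\begin{equation}\label{jump}
 M(e^{-iy\cdot V}f)=M(f),\qquad
 E(e^{-iy\cdot V}f)=E(f)+\Lambda(y,f)+D(y,f).
\end{equation}
Since $|\nabla\theta|\le b_1|y|$, we also have
\begin{equation}\label{jumpbounds}
 \Lambda(y,f)^2\le2b_1^2|y|^2M(f)E(f),\qquad
 0\le D(y,f)\le\tfrac12b_1^2|y|^2M(f).
\end{equation}
Call a global solution with data $(f,h)$ \emph{admissible} if, almost
surely and for all $t$, it satisfies $M(u(t))=M(f)$ and
\begin{equation}\label{balance}
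 E(u(t))=E(f)+\int_0^t\Lambda(h,u(s-))\dd\tN+\int_0^tD(h,u(s-))\dd N.
\end{equation}
Call an amplitude $h$ \emph{balanced} if it vanishes outside
$[0,\infty)\times U_0$ for some $U_0$ with $\mu(U_0)<\infty$, and
\[
 \int_Uh(t,z)\,\mu(\mathrm dz)=0\qquad\text{for almost every }t.
\]

\begin{proposition}\label{prop:balanced}
If $h$ is balanced, there is an admissible solution with data $(f,h)$.
\end{proposition}

\begin{proof}
The atoms $(t_j,z_j)$ of $N$ with $z_j\in U_0$ occur at times
$0<t_1<t_2<\cdots$ with no finite accumulation point. Put $t_0=0$ and
$u(0)=f$, and define recursively
\begin{equation}\label{kicks}
 \begin{aligned}
 u(t)&=\Phi_{t-t_{j-1}}u(t_{j-1})\qquad(t_{j-1}\le t<t_j),\\
 u(t_j)&=e^{-ih(t_j,z_j)\cdot V}u(t_j-).
 \end{aligned}
\end{equation}
This process is adapted because $\Phi$ is continuous, and it belongs to
$\X([0,t])$ for every $t$. Adding the jumps and the Duhamel formulas
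between them shows that $u$ is driven by
$f+\int_0^tS(-s)G(h)u(s-)\dd N$. Since $\Phi$ conserves $M$ and $E$,
\eqref{jump} shows that the mass is constant and that
$E(u(t))=E(f)+\int_0^t(\Lambda+D)(h,u(s-))\dd N$.

These integrands are $\pi$-integrable on bounded time intervals, so we
may substitute $N=\tN+\pi$. Both $R(y)-G(y)$ and $\Lambda(y,f)$ are
linear in $y$. Hence, for almost every $s$,
\[
 \int_UG(h)\dd\mu=\int_UR(h)\dd\mu,\qquad
 \int_U\Lambda(h,u(s-))\dd\mu=0.
\]
This gives \eqref{xi} and \eqref{balance}.
\end{proof}

\section{Energy bounds and global construction}

\begin{proposition}\label{prop:bounds}
Let $u$ be an admissible solution with data $(f,h)$, and put
$e=E(f)+\frac12b_1^2M(f)\|h\|_{L^2_\pi}^2$. The first integral in
\eqref{balance} is a martingale bounded in $L^2(\Omega)$, the second is
bounded in $L^1(\Omega)$, and
\begin{equation}\label{energy}
 \E\sup_{t\ge0}E(u(t))\le5e.
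\end{equation}
Moreover, the path \eqref{xi} has finite $3$-variation almost surely,
and
\begin{equation}\label{tight}
 \lim_{K\to\infty}\PP\bigl(\|u\|_\X>K\bigr)=0,
\end{equation}
uniformly for data in a bounded subset of $H^1\times L^2_\pi$.
\end{proposition}

\begin{proof}
Write \eqref{balance} as $E(u(t))=E(f)+\mathcal L(t)+\mathcal D(t)$.
The process $\mathcal D$ is nondecreasing, and
$E(f)+\E\mathcal D(\infty)\le e$ by compensation and
\eqref{jumpbounds}. Localize the local martingale $\mathcal L$, take
expectations and use Fatou's lemma. This gives $\E E(u(t))\le e$ for
every $t$. As $u(s-)=u(s)$ for almost every $s$, \eqref{jumpbounds} now
yields
\[
 \E\|\Lambda(h,u(s-))\|_{L^2_\pi}^2
 \le2b_1^2M(f)\|h\|_{L^2_\pi}^2\,e\le4e^2.
\]
Thus $\mathcal L$ is a martingale bounded in $L^2$, and
$\E\sup_t|\mathcal L(t)|\le4e$ by Doob's inequality. This proves
\eqref{energy}.

Let $u^*=\sup_t\|u(t)\|_{H^1}$. By \eqref{energy} and
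Lemmas~\ref{lem:poisson}(i) and \ref{lem:maps},
\[
 \E(u^*)^2\le M(f)+10e,\qquad
 \E\var(\xi)^2\le C_V\bigl(\|h\|_{L^2_\pi}^2+\|h\|_{L^2_\pi}^4\bigr)\E(u^*)^2.
\]
For data in a bounded set, both expectations are at most some constant
$B$. Hence $u^*\le r$ and $\var(\xi)\le r$ outside an event of
probability at most $2B/r^2$. When these two bounds hold,
Lemma~\ref{lem:count} gives $\|u\|_\X\le r+(C_2(r)(1+r^3))^{1/10}$.
Since $r$ is arbitrary, \eqref{tight} follows.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $u_n$ be admissible solutions whose data $(f_n,h_n)$ converge to
$(f,h)$ in $H^1\times L^2_\pi$. Then there is an admissible solution $u$
with data $(f,h)$, and $\|u_n-u\|_\X\to0$ in probability.
\end{proposition}

\begin{proof}
For $\eps>0$ and $K\ge\sup_n\|h_n\|_{L^2_\pi}$,
Proposition~\ref{prop:stability} with $\sigma=\infty$ gives
\[
 \begin{split}
 \PP\bigl(\|u_n-u_l\|_\X>\eps\bigr)
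 \le{}&\PP\bigl(\|u_n\|_\X+\|u_l\|_\X>K\bigr)\\
 &+\eps^{-2}C_3(K)\bigl(\|f_n-f_l\|_{H^1}^2+d(h_n,h_l)^2\bigr).
 \end{split}
\]
Let $n,l\to\infty$, using Lemma~\ref{lem:maps}, and then let
$K\to\infty$, using \eqref{tight}. We find that $(u_n)$ is Cauchy in
probability. By the Borel--Cantelli lemma, a subsequence converges
almost surely in $\X$. Its limit $u$ is adapted, and the whole sequence
converges to $u$ in probability.

Along the subsequence, almost surely, $F(u_n)\to F(u)$ in $\mathcal N$
by \eqref{quintic}. With the solutions evaluated at $s-$, we also have
\begin{align*}
 G(h_n)u_n&\to G(h)u,&\Lambda(h_n,u_n)&\to\Lambda(h,u)
        &&\text{in }L^2_\pi,\\
 R(h_n)u_n&\to R(h)u,&D(h_n,u_n)&\to D(h,u)
        &&\text{in }L^1_\pi.
\end{align*}
The limits on the left follow from Lemma~\ref{lem:maps}. For those on
the right, note that $\Lambda(y,g)$ is a linear form and $D(y,g)$ a
quadratic form in $y$. Their coefficients are bounded quadratic forms in
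$g\in H^1$, so along $g=u_n(s-)$ they converge uniformly in $s$ to
bounded limits.

By \eqref{strichartz}, Lemma~\ref{lem:poisson}(ii) and the continuity
of $M$ and $E$ on $H^1$, we can pass to the limit at each fixed time in
\eqref{driven}, \eqref{xi}, \eqref{balance} and the mass identity. By
right-continuity, the limiting identities hold almost surely at all
times.
\end{proof}

The next proof imitates a drift by small, frequent jumps. This is the
classical device by which a constant is obtained as a limit of compound
Poisson variables.

\begin{proposition}\label{prop:exist}
Let $(U,\mu)=(Z,\nu)$. For every $f\in H^1$ and every amplitude $h$,
there is an admissible solution with data $(f,h)$ on the given
stochastic basis.
\end{proposition}

\begin{proof}
Take $Z_n=\{|z|>\eps_n\}$ with $\eps_n\downarrow0$. Since
$\nu(Z_n)<\infty$, the function
$c_n(t)=\int_{Z_n}h(t,z)\,\nu(\mathrm dz)$ belongs to $L^2(0,\infty)$.
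On a second probability space $\Omega'$, take independent Poisson
processes $N_n$ with rates $\lambda_n=1+n\|c_n\|_{L^2}^2$. Equip
$\Omega\times\Omega'$ with the product measure and the usual
augmentation of the product filtration. Give the jumps of $N_n$ a new
mark $\ast_n$. Together with $N$, they form a Poisson random measure
with mark space $Z\cup\{\ast_1,\ast_2,\dots\}$, where $\ast_n$ has mass
$\lambda_n$. Extend $h$ by zero to the new marks, and put
\[
 h_n(t,z)=h(t,z)\mathbf1_{Z_n}(z)
          -\frac{c_n(t)}{\lambda_n}\mathbf1_{\{\ast_n\}}(z).
\]
Then $h_n$ is balanced, and
\[
 \|h_n-h\|_{L^2_\pi}^2
 =\|h\mathbf1_{Z\setminus Z_n}\|_{L^2_\pi}^2
   +\lambda_n^{-1}\|c_n\|_{L^2}^2\longrightarrow0.
\]
Let $u_n$ be the solution \eqref{kicks} with data $(f,h_n)$.
Proposition~\ref{prop:limit} gives an admissible solution $u$ with data
$(f,h)$ on $\Omega\times\Omega'$. After passing to a subsequence,
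$u_n\to u$ in $\X$ almost surely.

It remains to remove $\Omega'$. By \eqref{kicks},
$u_n(t,\omega,\omega')$ depends on $\omega'$ only through $N_n$. Thus,
for almost every $\omega$ and every $t$, the random variables
$u_n(t,\omega,\cdot)$ are independent and converge almost surely. By
Kolmogorov's zero--one law, their limit is almost surely constant. Use
this at rational times, together with right-continuity and Fubini's
theorem. It shows that, for almost every choice of
$\omega_0'\in\Omega'$,
\[
 u(\cdot,\omega,\omega')=\lim_nu_n(\cdot,\omega,\omega_0')
 \qquad\text{for almost every }(\omega,\omega').
\]
Fix such an $\omega_0'$. Each process on the right is
$(\mathcal F_t)$-adapted, so $u$ is indistinguishable from an
$(\mathcal F_t)$-adapted process on $\Omega$. For this version, the
integrands in \eqref{xi} and \eqref{balance} are
$(\mathcal F_t)$-predictable and vanish on the new marks. Such
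integrands have the same integrals on the two bases, as one sees by
approximation with simple integrands. Hence $u$ is an admissible
solution on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global} and
Proposition~\ref{prop:balance}]
For $T<\infty$, the amplitude $h^T(t,z)=\mathbf1_{[0,T]}(t)a(t)z$
satisfies $\|h^T\|_{L^2_\pi}^2=A(T)$. Let $u^T$ be the admissible
solution with data $(u_0,h^T)$. By Proposition~\ref{prop:stability},
any solution of \eqref{mild} on $[0,\sigma)$ agrees with $u^T$ on
$[0,\sigma\wedge T)$. In particular, for $T'>T$ the processes $u^{T'}$
and $u^T$ agree on $[0,T)$, and then at $T$ by the equation. They
therefore define a global solution $u$ with the asserted uniqueness.
Admissibility of $u^T$ and Proposition~\ref{prop:bounds} give
conservation of mass, \eqref{main:energy} and
Proposition~\ref{prop:balance}.

Since $G(0)=R(0)=0$, replacing $Z$ by $Z_n$ in \eqref{mild} amounts to
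replacing $h^T$ by $h^T\mathbf1_{Z_n}$. The preceding construction thus
also provides $u_n$, which on $[0,T]$ is the admissible solution with
data $(u_{0,n},h^T)$ or $(u_{0,n},h^T\mathbf1_{Z_n})$. In both cases the
data converge to $(u_0,h^T)$. Proposition~\ref{prop:limit} and
uniqueness give $\|u_n-u\|_{\X([0,T])}\to0$ in probability.
\end{proof}

\section{Scattering with square-integrable amplitude}

The estimates above hold on the whole half-line, so no further
comparison argument is needed.

\begin{proof}[Proof of Theorem~\ref{thm:scattering}]
Now $h(t,z)=a(t)z$ is itself an amplitude. By uniqueness, $u$ is the
admissible solution with data $(u_0,h)$. Proposition~\ref{prop:bounds}
shows that $\|u\|_Y$ and $\var(\xi)$ are finite almost surely, and that
$u^*=\sup_t\|u(t)\|_{H^1}$ belongs to $L^2(\Omega)$. For $s<t$,
\eqref{driven}, \eqref{strichartz} and \eqref{quintic} give
\[
 \|S(-t)u(t)-S(-s)u(s)\|_{H^1}
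 \le\|\xi(t)-\xi(s)\|_{H^1}+C\|u\|_{Y([s,\infty))}^5.
\]
A path of finite $3$-variation is Cauchy at infinity. Hence $S(-t)u(t)$
converges almost surely in $H^1$ to a random variable $u_+$, with
$M(u_+)=M(u_0)$ and $\|u_+\|_{H^1}\le u^*$. The quantity
$\sup_{t\ge T}\|u(t)-S(t)u_+\|_{H^1}$ tends to zero almost surely and
is at most $2u^*$. It therefore tends to zero in $L^2(\Omega)$.

For every $g\in H^1$ we have $\|S(t)g\|_{L^6}\to0$. This follows from
the dispersive estimate when $g\in C_c^\infty$, and from density and
Sobolev's inequality in general. Consequently $\|u(t)\|_{L^6}\to0$ and
$E(u(t))\to\frac12\|\nabla u_+\|_{L^2}^2$ almost surely. By
\eqref{energy}, the latter convergence also holds in $L^1(\Omega)$.
Taking expectations in \eqref{balance} gives
\[
 \E E(u(t))=E(u_0)+\E\int_0^tD(h,u(s))\dd\pi,
\]
and \eqref{main:kinetic} follows on letting $t\to\infty$.
\end{proof}

\end{document}
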